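\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Remark}{Remark}[section]
\def\R{\mathbb R}
\def\bW{\mathbf W}
\def\W{\overleftarrow W}
\def\Tr{\operatorname{Tr}}
\def\Lip{\operatorname{Lip}}
\def\eps{\varepsilon}
\def\Qc{\mathcal Q}
\def\Ac{\mathcal A}

\title{Probabilistic interpretation for fully nonlinear stochastic PDEs\\ with gradient-dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fully nonlinear parabolic stochastic PDEs whose noise coefficient $g(t,x,u,Du)$ is a nonlinear function of the solution and of its gradient. We prove a comparison principle for pathwise viscosity solutions, one of which is Lipschitz in space, with no structural condition on $g$. For Brownian noise of any dimension we obtain global existence, uniqueness and Wong--Zakai convergence in two cases: the equation is uniformly parabolic and $g$ is any bounded smooth function with bounded derivatives; or the equation is possibly degenerate, $g$ has bounded derivatives, and neither $g$ nor the diffusion depends on $u$. For Bellman operators, the solution is represented through second order BSDEs and backward doubly stochastic differential equations. The representation of Matoussi, Possama\"i and Sabbagh was restricted to coefficients $g$ independent of $Du$.
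\end{abstract}

\section{Introduction}
This article concerns the terminal value problem
\begin{equation}\label{SPDE}
du+\hat h(t,x,u,Du,D^2u)\,dt+g(t,x,u,Du)\circ d\W_t=0,\qquad u(T,\cdot)=\phi .
\end{equation}
Here $W$ is an $l$-dimensional Brownian motion, the integral is a backward Stratonovich integral, and $\hat h$ is a Bellman operator. Matoussi, Possama\"i and Sabbagh \cite{MPS} introduced second order backward doubly stochastic differential equations (2BDSDEs), and showed that they provide a stochastic viscosity solution of \eqref{SPDE} when $g$ does not depend on $Du$. Their proof removes the noise by a Doss--Sussmann transformation. When $g$ is nonlinear in $Du$, three obstacles appear.
\begin{itemize}
\item[$(i)$] Characteristics cross, so no global change of unknown removes the noise.
\item[$(ii)$] The lifetime of a test function decreases with its curvature, whereas uniqueness proofs need large curvatures.
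\item[$(iii)$] The classical gradient bounds involve the length of the driving path, which is infinite.
\end{itemize}

\paragraph{Literature review for viscosity solutions of SPDEs.}
The theory is due to Lions and Souganidis \cite{LS1,LS2}, who used local smooth solutions of the first-order part of the equation as test functions; see also \cite{Se}. They treated $g=g(Du)$ and $g=g(u)$. Buckdahn and Ma \cite{BuM} treated $g(t,x,u)$, Caruana, Friz and Oberhauser \cite{CFO} transport noise, and Friz, Gassiat, Lions and Souganidis \cite{FGLS} quadratic Riemannian Hamiltonians with one signal. Lions and Souganidis have also announced results for $g(x,Du)$ with several Brownian signals, under global conditions on the derivatives of $g$. These are described in \cite{FGLS} and sketched in \cite[Section 9]{So}. The closest work for a general $g(t,x,u,Du)$ is that of Buckdahn, Keller, Ma and Zhang \cite{BKMZ}. They obtain local classical solutions, comparison when one of the two functions is smooth, and a complete theory when $g$ is linear in $Du$. They leave the general comparison principle as an open problem.

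\paragraph{Literature review for backward equations.}
The BDSDEs of Pardoux and Peng \cite{PP} represent semilinear SPDEs. With gradient-dependent noise they give Sobolev solutions \cite{BM}. The second order BSDEs (2BSDEs) of Soner, Touzi and Zhang \cite{STZ} represent fully nonlinear equations without noise. In the BSDEs with rough drivers of Diehl and Friz \cite{DF}, and in the recent intrinsic theory of Friz, Song, Zhang and Zhang \cite{FSZZ}, the rough coefficient does not depend on $Z$.

\paragraph{Main contributions.}
Theorem \ref{comp} is a comparison principle for every smooth $g(t,x,u,Du)$, every geometric rough path and possibly degenerate Isaacs operators, provided one of the two functions is Lipschitz in $x$. Theorem \ref{main} constructs a global Lipschitz solution for Brownian noise, and thereby removes this proviso, in two cases.
\begin{itemize}
\item[(A)] The operator is uniformly elliptic and $g$ is bounded with bounded derivatives. There is no convexity, smallness or commutation condition. For instance $g=(\sin(x_1+u+\partial_1u),\ \cos u\,\tanh\partial_2u)$ is allowed.
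\item[(B)] The operator may degenerate and $g$ may grow linearly in $Du$, but $g$ and the diffusion matrix do not depend on $u$.
\end{itemize}
In these cases the comparison problem raised in \cite{BKMZ} has a positive answer, for bounded solutions in the sense of Definition \ref{visc}. Case (A) is the main novelty; case (B) may overlap with the announced work of Lions and Souganidis. Theorem \ref{rep} then represents the solution of \eqref{SPDE} as a limit of 2BSDEs, and that of its It\^o version as a supremum of BDSDE solutions. Compared with \cite{MPS}, the coefficient $g$ depends on $Du$ and the solution is unique.

The comparison proof follows the Lions--Souganidis idea of solving a doubled first-order equation near the diagonal. We do so at the scale of the difference between the two solutions. The main work is the gradient bound in case (A). We show that at large curvature the noise can only change the ellipticity constants (Lemma \ref{cell}). A blow-up argument and the Krylov--Safonov theorem then give a H\"older bound, which the method of Ishii and Lions \cite{IL} improves to a Lipschitz bound.

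Some things are not achieved. We ask more regularity of $g$ and $\phi$ than \cite{MPS}, and we do not construct the components $Z$ and $K$ of a limiting 2BDSDE. Global existence remains open when $g$ is unbounded in $Du$ and also depends on $u$. For uniformly elliptic operators, only the H\"older bound is missing in that case.

\paragraph{Structure of the paper.}
Section 2 contains the assumptions and the definition of solutions. Section 3 proves comparison and the a priori estimates, Section 4 existence, and Section 5 the representation formulas. Three technical proofs are in the Appendix.

\paragraph{Notations.}
We write $B(x,R)$ for an open ball, $B_R=B(0,R)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $|I|$ for the length of an interval. The $C^j$ norm is the largest operator norm of the derivatives of order at most $j$. A family of functions is \emph{bounded in $C^\infty$} if it is bounded in every $C^j$. For a smooth function $\Phi$ we put $F[\Phi]=F(t,x,\Phi,D\Phi,D^2\Phi)$, and similarly $f[\Phi]$ and $g[\Phi]$.

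\section{Preliminaries and assumptions}
Until Section 5, time runs forward and the noise is a fixed path. The equation is
\begin{equation}\label{E}
du=F(t,x,u,Du,D^2u)\,dt+g(t,x,u,Du)\cdot d\bW\qquad\text{in }(0,T)\times\R^d .
\end{equation}

\subsection{The driving path}
Fix $\mathfrak q\in(2,3)$. Throughout, $\bW$ is a geometric $\mathfrak q$-rough path over $\R^l$, that is, a limit in $\mathfrak q$-variation of lifts of smooth paths \cite{FV}. Let $\|\bW\|_I$ be its homogeneous $\mathfrak q$-variation norm on $I$, and put
\[\rho(I):=\|\bW\|_I+|I|^{1/2}.\]
Let $N_\delta(I)$ be the least number of intervals with $\rho\le\delta$ into which $I$ can be cut. Since $\|\bW\|^{\mathfrak q}$ is superadditive, $N_\delta(I)$ is bounded in terms of $\delta$ and $\rho(I)$.

\begin{Definition}
The path $\bW$ is \emph{admissible} if there are constants $C_\gamma$ and $C_0$ such that, for all intervals $I\subset[0,T]$,
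\begin{align}
\rho(I)&\le C_\gamma|I|^\gamma&&\text{for every }\gamma<1/2,\label{W1}\\
N_\delta(I)&\le C_0|I|\delta^{-2}+\delta^{-1/4}&&\text{for all $\delta$ below a threshold independent of $I$.}\label{W2}
\end{align}
\end{Definition}

\begin{Lemma}\label{BMadm}
The Stratonovich lift of Brownian motion is almost surely admissible.
\end{Lemma}
The proof is in the Appendix.

\subsection{The non-linearity}
We consider Isaacs operators
\[F(t,x,r,p,X)=\inf_b\sup_a\big\{\Tr[\sigma^{ab}(\sigma^{ab})^\top(t,x,r,p)X]+f^{ab}(t,x,r,p)\big\}.\]
All bounds are uniform in the indices $a,b$, which we omit. The first assumption suffices for comparison.

\begin{Assumption}\label{Aloc}
On each set $\{|r|+|p|\le R\}$, the function $g(t,x,r,p)\in\R^l$ is bounded in $C^\infty$, and $\sigma$ and $f$ are bounded, uniformly continuous in $t$ and Lipschitz in $(x,r,p)$.
\end{Assumption}

\begin{Assumption}\label{Aglob}
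Assumption \ref{Aloc} holds. The function $g(t,x,r,0)$ and all derivatives of $g$ of positive order are bounded. The matrix $\sigma$ is bounded and Lipschitz in $(x,r,p)$, and $|f|+|D_{x,r,p}f|\le C(1+|r|+|p|)$. Moreover, one of the following holds.
\begin{itemize}
\item[(A)] $g$ is bounded, and $\sigma\sigma^\top\ge\lambda I_d$ for some $\lambda>0$.
\item[(B)] $g$ and $\sigma$ do not depend on $r$, and $\partial_rf$ is bounded.
\end{itemize}
\end{Assumption}

\subsection{Smooth solutions of the first-order part}
A \emph{smooth solution} of $dm=G(t,z,m,Dm)\cdot d\bW$ is a function which is smooth in $z$, whose $z$-derivatives are continuous in $(t,z)$, and whose jets $(z,m,\pi=Dm)$ are transported by the rough differential equation
\[dz=-G_\pi\cdot d\bW,\qquad dm=(G-\pi\cdot G_\pi)\cdot d\bW,\qquad d\pi=(G_z+\pi G_m)\cdot d\bW .\]
It is locally determined by its value at one time.

\begin{Lemma}\label{char}
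Let $O\subset\R^n$ be open, let $O^\varrho$ be its $\varrho$-neighbourhood, and let $G$ be bounded in $C^\infty(I\times O^\varrho\times(-\varrho,\varrho)\times B_\varrho)$. There are constants $\delta>0$ and $C_j$, each depending only on $n,l,\mathfrak q,\varrho$ and bounds for finitely many derivatives of $G$, with the following property. If $A\ge1$, $A\rho(I)\le\delta$ and $t_0\in I$, then the problem
\[dm=A\,G(t,z,m,Dm)\cdot d\bW,\qquad m(t_0)=0,\]
has a smooth solution on $I\times O$, and $\|m(t)\|_{C^j(O)}\le C_jA\rho(I)$. The solution depends continuously on $G$ and $\bW$ in every $C^j$.
\end{Lemma}
\begin{proof}
After multiplying $G$ by a cut-off, the characteristic vector fields are bounded in $C^\infty$ on the whole space. The driver $(t,A\bW)$ has norm at most $CA\rho(I)$ on $I$. By \cite[Chapters 10 and 11]{FV}, the flow is within $C_jA\rho(I)$ of the identity in $C^j$, and it is continuous in the vector fields and the driver. Let $(Z_t,M_t,\Pi_t)(z)$ be the trajectory issued from $(z,0,0)$. For small $\delta$, $Z_t$ is a diffeomorphism close to the identity, and the trajectories which reach $O$ do not see the cut-off. Put $m(t)=M_t\circ Z_t^{-1}$. The identity $Dm(t)=\Pi_t\circ Z_t^{-1}$ is classical for smooth paths and passes to the limit.
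\end{proof}

To solve an equation from an initial function $k^0$, we apply the lemma to $m=k-k^0$, counting any parameters among the variables $z$. We always take $\delta$ so small that
\begin{equation}\label{close}
\|k(t)-k^0\|_{C^2}\le1/20 .
\end{equation}
By the lemma, smooth solutions are locally limits of classical solutions driven by smooth paths. This justifies the changes of variables made below.

It also gives the following fact. If $\Phi$ is a smooth family of solutions of
\begin{equation}\label{C}
d\Phi=g(t,x,\Phi,D\Phi)\cdot d\bW,
\end{equation}
then its derivative with respect to a parameter is multiplied along characteristics by $\exp\int\partial_rg\cdot d\bW>0$. Interpolating between two initial functions, we see that \eqref{C} \emph{preserves order and strict order} for as long as the interpolating solutions are smooth.

\subsection{Definition of solutions and connection with earlier notions}
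A \emph{test family} is a local solution $\Phi(t,x,c)$ of \eqref{C}, smooth in $(x,c)\in\R^d\times\R$, with $\Phi_c>0$. A \emph{test function} is a function $\Psi(t,x)=\Phi(t,x,c(t))$ with $c\in C^1$. We put $\dot\Psi:=\Phi_c\,c'$, so that $d\Psi=\dot\Psi\,dt+g[\Psi]\cdot d\bW$.

\begin{Definition}\label{visc}
A bounded upper semicontinuous function $u$ on $[0,T)\times\R^d$ is a \emph{subsolution} of \eqref{E} if $\dot\Psi\le F[\Psi]$ at every point of $(0,T)\times\R^d$ where $u-\Psi$ has a local maximum equal to $0$, for every test function $\Psi$. Supersolutions are defined symmetrically. A \emph{solution} is a bounded continuous function on $[0,T]\times\R^d$ which is both.
\end{Definition}

\begin{Remark}\label{rem}
(i) If $g=g(p)$, the test functions are those of Lions and Souganidis. If $g$ does not depend on $p$, the definition says that the Doss--Sussmann transform of $u$ is a viscosity solution, which is the $\omega$-wise notion of \cite{BuM,MPS}. If the path is smooth, classical viscosity subsolutions are subsolutions in our sense.

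(ii) A contact at $(t_0,x_0)$ can be made strict without changing $\dot\Psi$ or $F[\Psi]$ there. Add $|x-x_0|^4$ to $\Phi(t_0,\cdot,\cdot)$, add $|t-t_0|^2$ to $c$, and use order preservation.

(iii) A solution also satisfies the inequalities at $t=T$, for contacts from the past. To see this, add $\pm\eta/(T-t)$ to $c$ and let $\eta\downarrow0$.
\end{Remark}

\begin{Lemma}\label{stab}
Let $\bW^n\to\bW$, and let $u^n$ be uniformly bounded subsolutions of \eqref{E} driven by $\bW^n$. Then $\bar u(t,x):=\limsup_{n\to\infty,\,(s,y)\to(t,x)}u^n(s,y)$ is a subsolution for $\bW$. The symmetric statement holds for supersolutions.
\end{Lemma}
\begin{proof}
Let $\Phi(\cdot,\cdot,c(\cdot))$ touch $\bar u$ strictly at $(t_0,x_0)$. Let $\Phi^n$ solve \eqref{C} for $\bW^n$, with the same value at $t_0$. On a small compact neighbourhood of $(t_0,x_0)$, $\Phi^n\to\Phi$ with all derivatives in $(x,c)$. Let $k_n$ be the least number such that $u^n\le\Phi^n(t,x,c(t)+k_n)$ there. Along a subsequence, $k_n\to0$ and the contact points tend to $(t_0,x_0)$. We pass to the limit in the inequality at these points.
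\end{proof}

\section{Uniqueness of the solution and estimates}
\subsection{Comparison and uniqueness}
A \emph{doubled family} is a smooth local solution $w(t,x,y,r,c)$, with $w_r>0$ and $w_c>0$, of
\begin{equation}\label{D}
dw=\big[g(t,x,w,w_x)-w_r\,g(t,y,r,-w_y/w_r)\big]\cdot d\bW .
\end{equation}
Let $u$ be a subsolution and $v$ a supersolution. A \emph{contact point} is a point where $u(t,x)=w(t,x,y,v(t,y),c)$. At such a point we put $p=w_x$, $q=-w_y/w_r$, and
\begin{gather*}
\Qc(\zeta,\zeta'):=D^2_{x,y,r}w\,[(\zeta,\zeta',q\cdot\zeta'),(\zeta,\zeta',q\cdot\zeta')],\\
\Delta(X,Y):=F(t,x,u(t,x),p,X)-w_rF(t,y,v(t,y),q,Y).
\end{gather*}
The next lemma, proved in the Appendix, is a pathwise form of the theorem of sums.

\begin{Lemma}\label{sums}
Let Assumption \ref{Aloc} hold, and let $c\in C^1$ and $t_0\in(0,T)$. Suppose that $u(t,x)\le w(t,x,y,v(t,y),c(t))$ near $(t_0,x_0,y_0)$, with equality at this point. Then for every $\nu>0$ there are symmetric matrices $X,Y$ such that, at this point, $w_c\,c'(t_0)\le\Delta(X,Y)$ and
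\begin{equation}\label{XY}
X\zeta\cdot\zeta-w_rY\zeta'\cdot\zeta'\le\Qc(\zeta,\zeta')+\nu(|\zeta|^2+|\zeta'|^2)\qquad\text{for all }\zeta,\zeta'.
\end{equation}
\end{Lemma}

Write $\sigma_1,f_1$ for the coefficients at $(t,x,u,p)$, and $\sigma_2,f_2$ for those at $(t,y,v,q)$. Applying \eqref{XY} to the columns of $\sigma_1$ and $\sigma_2$ gives
\begin{equation}\label{parallel}
\Delta(X,Y)\le\sup_{a,b}\Big\{\sum_j\Qc(\sigma_1e_j,\sigma_2e_j)+f_1-w_rf_2\Big\}+C\nu .
\end{equation}
All our estimates go through the following local maximum principle.

\begin{Lemma}\label{gap}
Let $I=[t_0,t_1]$ and $J=[c_-,c_+]$, let $O$ be bounded and open, and let $\theta\in\R$. Let $\Phi$ be a test family defined for $t\in I$ and $(x,c)$ near $\bar O\times J$. Suppose that the subsolution $u$ satisfies $u\le\Phi(\cdot,\cdot,c_+)$ on $I\times\bar O$ and $u\le\Phi(\cdot,\cdot,c_-)$ on $I\times\partial O$. Define the \emph{gap}
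\[\mu(t):=\min\{c\in J:\ u(t,\cdot)\le\Phi(t,\cdot,c)\text{ on }\bar O\}.\]
If $F[\Phi]\le\theta\Phi_c$ wherever $\Phi=u$, then
\[\mu(t)\le\max\{c_-,\ \mu(t_0)+\theta(t-t_0)\}\]
for $t\in[t_0,t_1)$, and also for $t=t_1$ if $u$ is continuous.

The same holds for the inequality $u(t,x)\le w(t,x,y,v(t,y),c)$ on a set $O\subset\R^{2d}$, provided that at every contact point \eqref{XY} with $\nu$ small enough implies $\Delta(X,Y)\le\theta w_c$.
\end{Lemma}
\begin{proof}
The gap is upper semicontinuous, and continuous if the functions compared are. Suppose that $\mu-c$ has a local maximum equal to $0$ at a time $t\in(t_0,t_1)$ with $\mu(t)>c_-$. Then there is a contact point at time $t$, and it is not on $\partial O$. By Definition \ref{visc} or Lemma \ref{sums}, $c'(t)\le\theta$.

If the conclusion failed at a time $t<t_1$, we would maximize $\mu(s)-\theta s-\eta/(t_2-s)$ over $[t_0,t_2)$, with $t_2>t$ close to $t$ and then $\eta$ small. The maximizer is interior and satisfies $\mu>c_-$, which contradicts the above.
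\end{proof}

\begin{Theorem}\label{comp}
Let Assumption \ref{Aloc} hold, and let $\bW$ be any geometric rough path. Let $u$ be a subsolution and $v$ a supersolution, both bounded by $M$. If one of them is $L$-Lipschitz in $x$, then
\[\sup_{[0,T)\times\R^d}(u-v)^+\le C\sup_{\R^d}\big(u(0,\cdot)-v(0,\cdot)\big)^+ ,\]
where $C$ depends only on $M$, $L$, $\bW$ and the coefficients.

More generally, put $\Theta(t):=\sup_{x,y}(u(t,x)-v(t,y)-L|x-y|)^+$. Then $u-v\le C\Theta(0)$ as soon as
\begin{equation}\label{L}
\sup_{t<t_1}\Theta(t)=\sup_{[0,t_1)\times\R^d}(u-v)^+\qquad\text{for all }t_1\in(0,T].
\end{equation}
\end{Theorem}
\begin{proof}
If $u$ or $v$ is $L$-Lipschitz, then $\Theta(t)=\sup(u(t,\cdot)-v(t,\cdot))^+$. So it suffices to prove the second statement.

Let $I=[t_0,t_1]$, and let $\eps\le2M$ be the common value in \eqref{L}. Suppose that $\eps>0$. Fix $y^*\in\R^d$ and $N=\max(6,8L^2)$. We look for a doubled family
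\[w=r+\eps\,k(t,\xi,y,r,c),\qquad\xi=\frac{x-y}\eps,\qquad k(t_0)=c+N|\xi|^2+3|y-y^*|^2 .\]
Equation \eqref{D} becomes
\[dk=\frac1\eps\Big[g(t,y+\eps\xi,r+\eps k,k_\xi)-(1+\eps k_r)\,g\Big(t,y,r,\frac{k_\xi-\eps k_y}{1+\eps k_r}\Big)\Big]\cdot d\bW .\]
The bracket is smooth in $\eps$ and vanishes at $\eps=0$. Hence the right-hand side is bounded in $C^\infty$, uniformly in $\eps$ and $y^*$, as long as $|\eps k_r|\le1/2$ and the variables other than $y$ stay bounded. By Lemma \ref{char}, there is $\delta>0$, independent of $\eps$ and $y^*$, such that $k$ exists for $\rho(I)\le\delta$ on a neighbourhood of
\[|\xi|\le1,\qquad|y-y^*|\le1,\qquad|r|\le M,\qquad c\in J:=[0,2].\]

For $t<t_1$ we have $\Theta(t)\le\eps$ and
\[\eps^{-1}\big(u(t,x)-v(t,y)\big)\le\eps^{-1}\Theta(t)+\tfrac1{16}+\tfrac N2|\xi|^2 .\]
With \eqref{close}, this gives the two boundary conditions of Lemma \ref{gap} on $O=\{|\xi|<1,\ |y-y^*|<1\}$. It also gives $\mu(t_0)\le\Theta(t_0)/\eps+1/16$.

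At a contact point, $p$ is bounded, $w_c\ge\eps/2$, and
\[|x-y|+|u-v|+|p-q|+|w_r-1|\le C\eps,\qquad\Qc(\zeta,\zeta')\le C\big(\eps^{-1}|\zeta-\zeta'|^2+\eps|\zeta'|^2\big).\]
So \eqref{parallel} gives $\Delta\le C\eps$, and Lemma \ref{gap} applies with $\theta=C$. Taking $x=y=y^*$, we get for $t\in[t_0,t_1)$
\[(u-v)(t,y^*)\le\eps\big(\mu(t)+\tfrac1{20}\big)\le\Theta(t_0)+\eps\big(\tfrac18+C|I|\big)\le\Theta(t_0)+\tfrac\eps2,\]
after decreasing $\delta$. Since $y^*$ is arbitrary, \eqref{L} yields $\sup_{t<t_1}\Theta\le2\sup_{t\le t_0}\Theta$. We conclude by covering $[0,T]$ with finitely many overlapping intervals with $\rho\le\delta$.
\end{proof}

\subsection{A priori estimates}
In this subsection Assumption \ref{Aglob} holds. The estimates depend on the coefficients only through the constants in that assumption.

\begin{Lemma}\label{sup}
Let $u$ be a solution of \eqref{E}.

{\rm(i)} We have $|u|\le M$, where $M$ depends only on $\|u(0,\cdot)\|_\infty$ and $\rho([0,T])$.

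{\rm(ii)} For every $\eta>0$ there is $C_\eta$, depending also on $M$, such that for $s\le t$
\[\inf_{B(x,\eta)}u(s,\cdot)-C_\eta\rho([s,t])\le u(t,x)\le\sup_{B(x,\eta)}u(s,\cdot)+C_\eta\rho([s,t]).\]
\end{Lemma}
\begin{proof}
Let $I=[s,t]$ and $\varphi(x)=K(\langle x-x_0\rangle-1)$. For $\rho(I)\le\delta_K$, the test family issued from $\varphi+c$ at time $s$ exists for all $(x,c)$. It stays within $C_K\rho(I)$ of $\varphi+c$ in $C^2$. Lemma \ref{gap} on a large ball gives
\[u(t,x_0)\le\sup_x\big(u(s,x)-\varphi(x)\big)+C_K\rho(I)+C_K\Big(1+\sup_{I\times\R^d}|u|\Big)|I| .\]
A symmetric bound holds from below. With $K=1$ we get $\sup_{I\times\R^d}|u|\le2\|u(s,\cdot)\|_\infty+1$ when $\rho(I)$ is small, and (i) follows by iteration. Taking $K$ large in terms of $M$ and $\eta$ gives (ii) when $\rho(I)\le\delta_K$. Otherwise (ii) follows from (i).
\end{proof}

The central estimate of the paper is the following.

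\begin{Theorem}\label{lip}
Let Assumption \ref{Aglob} hold, let $\bW$ be admissible, and let $\phi$ be bounded and Lipschitz. There is a constant $L$, depending only on $\phi$, $\bW$ and the constants in Assumption \ref{Aglob}, with the following property. Every solution with $u(0,\cdot)=\phi$ which is Lipschitz in $x$, uniformly in $t$, is $L$-Lipschitz in $x$.
\end{Theorem}

Case (A) needs two preliminary results. In this case, for some $\Lambda\ge\lambda$,
\[F(t,x,r,p,X)\le\mathcal M(X)+C(1+|r|+|p|),\qquad\mathcal M(X):=\Lambda\Tr X^+-\lambda\Tr X^- .\]
The next lemma uses only this bound on $F$, so it applies to $-u$ as well.

\begin{Lemma}\label{cell}
Suppose that {\rm(A)} holds and that $\bW$ is admissible. There are constants $C_1,\kappa,K\ge1$ and $A_0,C$ with the following property. Let $u$ be a solution bounded by $M$, let $A\ge\max(A_0,M)$, and let $\mathcal B$ be a closed ball. Let $\varphi$ be a quadratic polynomial with $D^2\varphi\le AI_d$ and $|D\varphi|\le A$ on $\mathcal B$. Suppose that for every $t\in I=[t_0,t_1]$ the maximum
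\[S(t):=\max_{\mathcal B}\big(u(t,\cdot)-\varphi\big)\]
is attained at distance at least $K/A$ from $\partial\mathcal B$. Then
\begin{equation}\label{rate}
S(t_1)-S(t_0)\le\theta A|I|+CA^{-3/4}
\end{equation}
with $\theta=C_1$. If moreover $D^2\varphi\le A(I_d-\kappa\,e\otimes e)$ for a unit vector $e$, then \eqref{rate} holds with $\theta=-1$.
\end{Lemma}
\begin{proof}
We take $A_0$ large compared with all the constants chosen below. Let $x^*$ be one of the maximizers in the statement. Put $p^*=D\varphi(x^*)$, $\xi=A(x-x^*)$, and
\[\hat u(t,\xi):=A\big(u(t,x)-\varphi(x^*)\big)-p^*\cdot\xi .\]
We use test families $\Phi=\varphi(x^*)+A^{-1}(p^*\cdot\xi+k(t,\xi,c))$, so that $u\le\Phi$ means $\hat u\le k$. Equation \eqref{C} becomes
\begin{equation}\label{micro}
dk=A\,g\big(t,\,x^*+\xi/A,\ \varphi(x^*)+A^{-1}(p^*\cdot\xi+k),\ p^*+k_\xi\big)\cdot d\bW .
\end{equation}
Take $k(t_0)=|\xi|^2+c$. Since $g$ is bounded in $C^\infty$ and $|p^*|\le A$, Lemma \ref{char} applies on $B_{K+2}\times\R$, with bounds independent of $A$, $K$, $x^*$ and $\varphi$. So there is $\delta\in(0,1]$, independent of these, such that $k$ exists and satisfies \eqref{close} when $\rho(I)\le\delta/A$. In that case $A^2|I|\le\delta^2$. At contact points,
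\begin{equation}\label{Fmicro}
F[\Phi]\le A\big(\mathcal M(k_{\xi\xi})+C\big),\qquad\Phi_c=k_c/A .
\end{equation}

\emph{Step 1: one interval.} Suppose that $\rho(I)\le\delta/A$. We claim that
\begin{equation}\label{step1}
\max_IS\le S(t_0)+\frac1{10A}.
\end{equation}
Add a constant to $\varphi$ so that $\max_IS=S(t^*)=0$, and let $x^*$ be a maximizer at time $t^*$. Then $\hat u\le|\xi|^2/2$, $\hat u(t^*,0)=0$, and $\hat u(t_0,\xi)\le|\xi|^2/2+AS(t_0)$.

Lemma \ref{gap} applies with $O=B_1$, $J=[-1/4,1]$ and rate $CA^2$. Decreasing $\delta$ so that $C\delta^2\le1/20$, we get
\[-\tfrac1{20}\le\mu(t^*)\le\mu(t_0)+\tfrac1{20}\le\max\{-\tfrac14,AS(t_0)\}+\tfrac1{20}.\]
This proves \eqref{step1}. Summing over a partition of a general $I$ and using \eqref{W2} gives \eqref{rate} with $\theta=C_1:=1+C_0\delta^{-2}$.

\emph{Step 2: gain from a strongly concave direction.} The loss in Step 1 may exceed the effect of the diffusion. We show that a very concave direction confines the contact points to a thin slab, in which the test function can be bent at little cost.

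Put $\Gamma=C_0\delta^{-2}+2$ and $K^2=2\Gamma+4$, and write $\xi_1=\xi\cdot e$. Suppose again that $\rho(I)\le\delta/A$. Normalize $S(t_0)=0$, and let $x^*$ be a maximizer at time $t_1$. By \eqref{step1},
\begin{equation}\label{slab}
\hat u\le1+\tfrac12|\xi|^2-\tfrac\kappa2\xi_1^2\qquad\text{on }I\times\bar B_K .
\end{equation}
Let $\mu$ be the gap of $\hat u$ relative to $k$ on $\bar B_K$, with $J=[-\Gamma,3]$. Then $\mu\le2$, $\mu(t_0)\le0$, and $AS(t_1)\le\mu(t_1)+1/20$.

Let $I'=[s,s']\subset I$, and let $k'$ solve \eqref{micro} with
\[k'(s,\xi,c)=k(s,\xi,c)-b\,\xi_1^2 .\]
There is $\delta'>0$, depending on $b$ and $K$, such that $k'$ exists on $B_{K+1}$ and stays within $1/20$ of $k'(s)$ in $C^2$ when $\rho(I')\le\delta'/A$. By order preservation, $k'\le k$. Moreover $\mathcal M(k'_{\xi\xi})\le C-2\lambda b$. We fix $b$ so large that the corresponding test family satisfies $F[\Phi']\le-\Gamma A^2\Phi'_c$ at contact points; this is possible by \eqref{Fmicro}. This fixes $\delta'$. Finally we choose
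\[\eta=\min\{1/2,\ \delta'^2/C_0\},\qquad\kappa=\max\{1,\ 4b,\ 8b(\Gamma+2)/\eta\}.\]

We have $k'\ge|\xi|^2-b\xi_1^2+c-1/10$. By \eqref{slab} and the choice of $K$, Lemma \ref{gap} applies to $k'$ on $B_K$. Its gap $\mu'$ therefore satisfies
\[\mu(s')\le\mu'(s')\le\max\{-\Gamma,\ \mu'(s)-\Gamma A^2|I'|\}.\]
We claim that $\mu'(s)\le\mu(s)+\eta$. Where $\kappa\xi_1^2/4\ge\Gamma+2$, \eqref{slab} gives $\hat u(s,\xi)\le k'(s,\xi,-\Gamma)$. Elsewhere $b\xi_1^2\le\eta/2$, and $k_c\ge1/2$ gives
\[\hat u(s,\xi)\le k(s,\xi,\mu(s))\le k'(s,\xi,\mu(s)+\eta).\]
This proves the claim. Cut $I$ into $n$ such intervals $I'$. Since $A^2|I|\le1$, induction gives
\[A\big(S(t_1)-S(t_0)\big)\le-\Gamma A^2|I|+n\eta+\tfrac1{20}.\]

\emph{Step 3: summation.} Cut a general $I$ into $N_{\delta/A}(I)$ intervals as in Step 2. Refine this partition by one into $N_{\delta'/A}(I)$ intervals with $\rho\le\delta'/A$. There are at most $N_{\delta/A}(I)+N_{\delta'/A}(I)$ small intervals in all. By Step 2 and \eqref{W2},
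\[A\big(S(t_1)-S(t_0)\big)\le-\Gamma A^2|I|+N_{\delta/A}(I)+\eta N_{\delta'/A}(I)\le-A^2|I|+CA^{1/4}.\qedhere\]
\end{proof}

We recall the Krylov--Safonov theorem for viscosity solutions \cite{Wa}. Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda'\le\Lambda'$, and let $Q_R=(-R^2,0)\times B_R$. There are $\alpha_0>0$ and $C$, depending only on $d,\lambda',\Lambda'$, such that every bounded continuous viscosity solution of $\mathcal M^-(D^2v)\le\partial_tv\le\mathcal M^+(D^2v)$ in $Q_R$ satisfies
\begin{equation}\label{KS}
\operatorname{osc}_{Q_\varrho}v\le C(\varrho/R)^{\alpha_0}\operatorname{osc}_{Q_R}v,\qquad0<\varrho\le R .
\end{equation}

\begin{Proposition}\label{holder}
In case {\rm(A)} of Theorem \ref{lip}, there are $\alpha\in(0,1/2]$ and $H\ge1$, with the same dependence as $L$, such that $|u(t,x)-u(t,y)|\le H|x-y|^\alpha$.
\end{Proposition}
\begin{proof}
Take $\lambda'=1/(\kappa d)$, $\Lambda'=C_1+1$ and $\alpha=\min(\alpha_0,1)/2$. Suppose that there are solutions $u_n$, for coefficients satisfying Assumption \ref{Aglob} with the same constants, whose best constants $H_n$ tend to infinity. Each $H_n$ is finite, because $u_n$ is bounded and Lipschitz. Choose $t_n,x_n,y_n$ with
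\[|u_n(t_n,x_n)-u_n(t_n,y_n)|\ge h_n/2,\qquad\ell_n:=|x_n-y_n|>0,\qquad h_n:=H_n\ell_n^\alpha .\]
Then $h_n\le4M$, so $\ell_n\to0$. Also $h_n\ge\ell_n^{1/2}$ for large $n$. For $t\in[-T_n,0]$, where $T_n=t_n/\ell_n^2$, put
\[v_n(t,x):=h_n^{-1}\big[u_n(t_n+\ell_n^2t,\ x_n+\ell_nx)-u_n(t_n,x_n)\big].\]
Each $v_n(t,\cdot)$ has $\alpha$-H\"older seminorm at most $1$. Moreover $v_n(0,0)=0$, and $|v_n(0,e_n)|\ge1/2$ for a unit vector $e_n$.

Let $\varphi$ be a fixed quadratic polynomial with $D^2\varphi\le\mathsf aI_d$, $\mathsf a>0$, and let $\mathcal B$ be a fixed closed ball. Suppose that, for $t\in[s,s']$, the maximum $S_n(t)$ of $v_n(t,\cdot)-\varphi$ over $\mathcal B$ is attained in the concentric ball of half the radius. Undo the scaling and apply Lemma \ref{cell} with $A=\mathsf ah_n/\ell_n^2$. Its hypotheses hold for large $n$, because $\ell_n\to0$ and $A\ell_n\to\infty$. Since $A^{-3/4}/h_n\le C\ell_n^{5/8}$, we obtain
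\begin{equation}\label{macro}
S_n(s')-S_n(s)\le\theta\,\mathsf a\,(s'-s)+o(1),
\end{equation}
where $\theta=C_1$, and $\theta=-1$ if $D^2\varphi\le\mathsf a(I_d-\kappa\,e\otimes e)$. The same holds for $-v_n$.

\emph{Step 1: compactness.} Take $\varphi=\frac{\mathsf a}2|x-x_0|^2$. The maximizers lie within $(2/\mathsf a)^{1/(2-\alpha)}$ of $x_0$. So \eqref{macro} gives, uniformly in $x_0$, $s$ and $s'$,
\begin{equation}\label{time}
|v_n(s',x_0)-v_n(s,x_0)|\le(2/\mathsf a)^{\alpha/(2-\alpha)}+C_1\mathsf a(s'-s)+o(1).
\end{equation}
For $s=-T_n$ the first term on the right can be dropped, because the Lipschitz constant of $v_n(-T_n,\cdot)$ is at most $\Lip(\phi)\ell_n/h_n\to0$. If $T_n$ were bounded along a subsequence, letting $\mathsf a\downarrow0$ would give $v_n(0,e_n)-v_n(0,0)\to0$, which is false. Hence $T_n\to\infty$.

By \eqref{time}, a subsequence of $v_n$ converges locally uniformly on $(-\infty,0]\times\R^d$ to a continuous, non-constant function $v$. Optimizing in $\mathsf a$ gives $|v(t,x)|\le C(|x|^\alpha+|t|^{\alpha/2})$.

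\emph{Step 2: the limit inequalities.} Let $v-\varphi(x)-c(t)$ have a strict local maximum at $(t_0,x_0)$, with $t_0<0$, $\varphi$ quadratic and $c\in C^1$. On a small ball around $x_0$, and for $s$ close to $s'=t_0$, the condition on the maximizers holds for large $n$. Passing to the limit in \eqref{macro} gives $c(t_0)-c(s)\le\theta\mathsf a(t_0-s)$. Hence $c'(t_0)\le\theta\mathsf a$.

Let $\beta^+$ be the positive part of the largest eigenvalue of $D^2\varphi$, and $\beta^-$ the negative part of the smallest one. Letting $\mathsf a\downarrow\beta^+$ gives $c'(t_0)\le C_1\beta^+$. If $\beta^->\kappa\beta^+$, we may take $\mathsf a=\beta^-/\kappa$ and $\theta=-1$, with $e$ the corresponding eigenvector. In both cases
\[c'(t_0)\le(C_1+1)\beta^+-\beta^-/\kappa\le\mathcal M^+(D^2\varphi).\]
The same argument applies to $-v$. So \eqref{KS} holds for every $R$, and $\operatorname{osc}_{Q_\varrho}v\le C_\varrho R^{\alpha-\alpha_0}\to0$ as $R\to\infty$. Thus $v$ is constant, a contradiction.
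\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}]
In both cases we compare $u$ with itself, using a doubled family built from a function $k$ with
\[k(t_0)=|\xi|^2+|\eta|^2+c,\qquad O=\{|\xi|<1,\ |\eta|<1\},\qquad J=[-1/2,1].\]
The family will be such that $u(t,x)\le w(t,x,y,u(t,y),c)$ wherever $k\ge0$. The boundary conditions of Lemma \ref{gap} then follow from \eqref{close}. Moreover, at a time $t^*$ and at $\xi=\eta=0$, this inequality will force $k\ge-1/20$. Hence
\begin{equation}\label{star}
\mu(t^*)\ge-1/10 .
\end{equation}

\emph{Case} (A). Let $\beta=\alpha/2$ and $\omega(s)=s-\frac14s^{1+\beta}$ for $s\in[0,1]$. Then $\frac12\le\omega'\le1$ and $\omega''\le-\frac\beta4s^{\beta-1}$. It suffices to show that, for large $L$,
\[S:=\sup\{u(t,x)-u(t,y)-L\omega(|x-y|):\ t\in[0,T],\ |x-y|\le1\}\le0 .\]
Suppose that $S>0$. At a point $(t^*,x^*,y^*)$ where the expression exceeds $S/2$, the distance $\ell=|x^*-y^*|$ satisfies
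\begin{equation}\label{ell}
S+L\ell\le2H\ell^\alpha .
\end{equation}
So $\ell$ is bounded below in terms of $S$, and $\ell\to0$ as $L\to\infty$. Put $A=L/\ell$ and $\eps=\ell^\alpha$. By the lower bound on $\ell$, we can choose the point so that the expression is also at least $S-\eps/(20A)$. Let
\[w=r+L\omega(|x-y|)+S+\frac\eps A\,k(t,\xi,\eta,r,c),\qquad\xi=A(x-x^*),\quad\eta=A(y-y^*).\]
For $|\xi|,|\eta|\le3$ and large $L$ we have $\ell/2\le|x-y|\le2\ell$. With $\bar p=L\omega'(|x-y|)\frac{x-y}{|x-y|}$,
\[w_x=\bar p+\eps k_\xi,\qquad-w_y=\bar p-\eps k_\eta,\qquad w_r=1+\eps k_r/A .\]
We have $|\bar p|\le L=A\ell$, and the $(\xi,\eta)$-derivatives of $\bar p$ of order $j\ge1$ are $O(L^{1-j})$. Those of $L\omega(|x-y|)$ are $O(\ell)$.

Together with \eqref{ell}, this shows that the arguments $(x,w,w_x)$ and $(y,r,-w_y/w_r)$ in \eqref{D} have bounded derivatives and differ by $O(\eps)$ in $C^\infty$. Also $(w_r-1)g=O(\eps)$ in $C^\infty$. Therefore \eqref{D} reads $dk=A\,G\cdot d\bW$, where $G$ is bounded in $C^\infty$ uniformly in $L$ and in the chosen point.

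Take $I=[t_0,t^*]$ with $t_0=(t^*-\tau)^+$ and $\tau=A^{-2}\ell^{\beta/2}$. Since $A\le2H\ell^{-2}$, \eqref{W1} gives
\[A\rho(I)\le C\ell^{\beta\gamma/2-2(1-2\gamma)} .\]
For $\gamma$ close to $1/2$ the exponent is positive. So $k$ exists on $I$ for large $L$, and \eqref{star} holds.

At a contact point, $|x-y|+|u(t,x)-u(t,y)|+|p-q|\le C\eps$ and $|q|\le CL$. With $\bar\omega=L\omega(|\cdot|)$, we have $\|D^2\bar\omega(x-y)\|\le CA$ and
\[\Qc(\zeta,\zeta')\le D^2\bar\omega(x-y)(\zeta-\zeta')\cdot(\zeta-\zeta')+C\eps A(|\zeta|^2+|\zeta'|^2).\]
Write $\sigma\sigma^\top=\frac\lambda2I_d+\tilde\sigma^2$, where $\tilde\sigma$ is symmetric, bounded and Lipschitz. Let $(e_j)$ be an orthonormal basis with $e_1$ parallel to $x-y$. Apply \eqref{XY} to $(e_1,-e_1)$, to $(e_j,e_j)$ for $j\ge2$, and to $(\tilde\sigma_1e_j,\tilde\sigma_2e_j)$ for all $j$. The terms $f_1,f_2$ are $O(L)=O(A\ell)$. For small $\nu$ and large $L$ we obtain, with some $c_0>0$,
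\[\Delta\le2\lambda L\omega''(|x-y|)+C\eps A\le-2c_0A\ell^\beta .\]
Since $w_c\le2\eps/A$, Lemma \ref{gap} applies with $\theta=-c_0A^2\ell^{-\beta}$.

If $t_0>0$, then $\theta\tau=-c_0\ell^{-\beta/2}\le-2$ for large $L$. If $t_0=0$, then $\mu(0)=-1/2$ for large $L$, because $\phi$ is Lipschitz. In both cases $\mu(t^*)=-1/2$, which contradicts \eqref{star}.

\emph{Case} (B). Let $L(t)$ be the Lipschitz constant of $u(t,\cdot)$. We claim that there is $\delta>0$ such that, for $P\ge12$ and $I=[t_0,t_1]$,
\begin{equation}\label{Bstep}
\bar L:=\sup_IL\le P\ \text{ and }\ \rho(I)\le\delta/P\qquad\Longrightarrow\qquad\bar L\le L(t_0)+1/P .
\end{equation}
Choose $t^*\in I$ and $x^*,y^*$ with $0<\ell=|x^*-y^*|\le1$ and $u(t^*,x^*)-u(t^*,y^*)\ge(\bar L-\frac1{20P})\ell$. Let
\[w=r+\bar L|x-y|+\frac\ell P\,k(t,\xi,\eta,c),\qquad\xi=\frac P\ell\big(x-y-x^*+y^*\big),\quad\eta=y-y^* .\]
Then $w_x=\bar L\frac{x-y}{|x-y|}+k_\xi$ has bounded $\xi$-derivatives, and $w_x+w_y=\ell k_\eta/P$. Equation \eqref{D} reads $dk=P\,G\cdot d\bW$, where
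\[G=\ell^{-1}\big[g(t,x,w_x)-g(t,y,-w_y)\big]\]
is bounded in $C^\infty$. So $k$ exists on $I$ if $\delta$ is small, and \eqref{star} holds.

At a contact point, $|x-y|\le2\ell$, $|p|\le CP$, $|p-q|\le C\ell/P$ and $|u(t,x)-u(t,y)|\le2P\ell$. Moreover
\[\Qc(\zeta,\zeta')\le C\big(P\ell^{-1}|\zeta-\zeta'|^2+\ell|\zeta'|^2\big).\]
By (B) and \eqref{parallel}, $\Delta\le CP\ell$. So Lemma \ref{gap} applies with $\theta=CP^2$. If $C\delta^2\le1/20$, then \eqref{star} gives $\mu(t_0)\ge-3/20$. Hence there is a contact point at time $t_0$, at which
\[u(t_0,x)-u(t_0,y)\ge\bar L|x-y|-\frac{3\ell}{20P},\qquad|x-y|\ge\frac\ell2 .\]
This proves \eqref{Bstep}.

Now let $I=[t_0,t_1]$ be any interval with $C_0|I|\le\delta^2/4$, and put $P=\sup_IL<\infty$. If $P$ exceeds a fixed threshold $P_0$, then \eqref{Bstep} and \eqref{W2} give
\[P\le L(t_0)+P^{-1}N_{\delta/P}(I)\le L(t_0)+P/2 .\]
So $\sup_IL\le\max\{P_0,2L(t_0)\}$. Finitely many such intervals cover $[0,T]$.
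\end{proof}

\section{Existence by a pathwise construction of the solution}
\begin{Theorem}\label{main}
Let Assumption \ref{Aglob} hold, let $\bW$ be admissible, and let $\phi$ be bounded and Lipschitz.
\begin{itemize}
\item[\rm(i)] Equation \eqref{E} has a unique solution $u$ with $u(0,\cdot)=\phi$. It is Lipschitz in $x$, uniformly on $[0,T]$.
\item[\rm(ii)] If $\underline u$ is a subsolution and $\overline u$ a supersolution with $\underline u(0,\cdot)\le\phi\le\overline u(0,\cdot)$, then $\underline u\le u\le\overline u$ on $[0,T)\times\R^d$.
\item[\rm(iii)] Let $u^n$ be solutions driven by geometric rough paths $\bW^n\to\bW$. If the functions $u^n(0,\cdot)$ are uniformly bounded and converge to $\phi$ locally uniformly, then $u^n\to u$ locally uniformly on $[0,T]\times\R^d$.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $\vartheta:\R^d\to[0,\pi/2]$ be smooth, equal to $0$ on $B_1$ and to $\pi/2$ outside $B_2$. For $R\ge1$ put $\chi=\cos\vartheta(p/R)$ and $\bar\chi=\sin\vartheta(p/R)$. Define
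\[g^R=\chi g,\qquad f^R=\chi f,\qquad\sigma^R=\big(\chi\sigma,\ \sqrt\lambda\,\bar\chi I_d\big),\]
where $\lambda=0$ in case (B). These coefficients satisfy Assumption \ref{Aglob} uniformly in $R$. For $|p|\ge2R$ we have $g^R=0$ and $F^R=\lambda\Tr X$.

\emph{Step 1: comparison for the truncated equation.} Let $u$ be a subsolution and $v$ a supersolution of this equation, for any geometric rough path, with $u(0,\cdot)\le\phi\le v(0,\cdot)$. We claim that \eqref{L} holds with $L=\max\{3R,\Lip(\phi)\}$.

Otherwise, for some $t_1$, some $\eta'>0$ and all small $\eta>0$, the maximum of
\[u(t,x)-v(t,y)-L|x-y|-\eta\langle y\rangle-\eta'/(t_1-t)\]
exceeds the right-hand side of \eqref{L}. At a maximizer we then have $x\ne y$ and $t>0$. Near this point, $w=r+L|x-y|+\eta\langle y\rangle+c$ is a doubled family, since $g^R$ vanishes at the gradients involved. Lemma \ref{sums} gives
\[\eta'/t_1^2\le\lambda\Tr(X-Y)\le\lambda d(\eta+2\nu),\]
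which is false for small $\eta$ and $\nu$. This proves the claim.

By Theorem \ref{comp}, $u\le v$. Taking $u=v$ in \eqref{L}, we also see that a solution is $L$-Lipschitz in $x$.

\emph{Step 2: existence for the truncated equation.} Suppose first that the path is smooth. If $\phi_\eta$ is a mollification of $\phi$ within distance $\eta$, then $\phi_\eta\pm(\eta+C_\eta(e^{Ct}-1))$ are a classical supersolution and subsolution, for large constants. Perron's method \cite[Section 4]{CIL} and Step 1 give a classical viscosity solution with initial value $\phi$. By Step 1 and Lemma \ref{sup}, it extends continuously to $t=T$.

Now approximate $\bW$ by smooth paths. By Step 1 and Lemma \ref{sup}, the corresponding solutions are uniformly bounded, uniformly Lipschitz in $x$, and equicontinuous. By Lemma \ref{stab}, any limit point $u^R$ solves the truncated equation driven by $\bW$.

\emph{Step 3: removal of the truncation.} By Theorem \ref{lip}, $u^R$ is $L$-Lipschitz with $L$ independent of $R$. Take $R>L$. A test function touching $u^R$ has gradient of norm at most $L$ at the contact point, so the two equations agree near that point. Hence $u:=u^R$ solves \eqref{E}. Assertion (ii) and uniqueness follow from Theorem \ref{comp}, since $u$ is Lipschitz.

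\emph{Step 4: stability.} In (iii), Lemma \ref{sup} shows that the $u^n$ are uniformly bounded and that their upper and lower relaxed limits equal $\phi$ at $t=0$. By Lemma \ref{stab} and (ii), both limits equal $u$ on $[0,T)\times\R^d$. Lemma \ref{sup}(ii) extends this to $t=T$.
\end{proof}

\section{Probabilistic interpretation for fully nonlinear SPDEs}
We return to \eqref{SPDE}, with
\[\hat h(t,x,r,p,X)=\sup_{a\in\Ac}\big\{\tfrac12\Tr[aX]+f(t,x,r,p,a)\big\}.\]
The function $f$ corresponds to $-F$ in \cite{MPS}. Let $B$ be a $d$-dimensional Brownian motion independent of $W$, and let $\mathcal F^W_{t,T}$ be generated by the increments of $W$ on $[t,T]$ and the null sets.

\begin{Assumption}\label{Arep}
The set $\Ac$ is a compact set of positive definite matrices, and $\phi$ is bounded and Lipschitz. The function $f$ is uniformly continuous and Lipschitz in $(x,r,p)$, and $f(t,x,0,0,a)$ is bounded. The function $g$ is smooth with bounded derivatives. Either $g$ is bounded, or $g$ does not depend on $r$ and $g(t,x,0)$ is bounded.
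\end{Assumption}

\subsection{Stochastic viscosity solutions}
Reversing time turns \eqref{SPDE} into \eqref{E}, with $F=\hat h$ and with $\bW$ the Stratonovich lift of the Brownian motion $W_T-W_{T-\cdot}$. A \emph{stochastic viscosity solution} of \eqref{SPDE} is a random field such that $u(t,x)$ is $\mathcal F^W_{t,T}$-measurable and which almost surely solves this equation in the sense of Definition \ref{visc}, with $u(T,\cdot)=\phi$.

BDSDEs correspond to the It\^o equation
\begin{equation}\label{Ito}
du+\hat h(t,x,u,Du,D^2u)\,dt+g(t,x,u,Du)\cdot d\W_t=0,\qquad u(T,\cdot)=\phi .
\end{equation}
For this equation we add the parabolicity condition
\begin{equation}\label{parab}
a-\sum_{i=1}^lD_pg_i\otimes D_pg_i\ge\lambda I_d\quad\text{for all }a\in\Ac,\quad\text{for some }\lambda>0 .
\end{equation}
It follows from the strict form of the parabolicity condition used in \cite{MPS}. We interpret \eqref{Ito} through its Stratonovich form, in which $\hat h$ is replaced by $\sup_{a\in\Ac}F^a$, where
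\[F^a=\tfrac12\Tr[aX]+f-\tfrac12\sum_{i=1}^l\Big(XD_pg_i\cdot D_pg_i+g_i\,\partial_rg_i+D_pg_i\cdot(D_xg_i+p\,\partial_rg_i)\Big).\]
Both equations satisfy Assumption \ref{Aglob}. For \eqref{Ito}, the matrix $\sigma$ is the square root of half the left-hand side of \eqref{parab}, which is bounded and Lipschitz.

\subsection{Representation formulas}
For \eqref{SPDE}, fix $W$ and let $W^n$ be smooth paths whose lifts converge to the lift of $W$. For an $\Ac$-valued process $(a_s)$, progressively measurable with respect to $B$, put $X_s=x+\int_t^sa_\tau^{1/2}dB_\tau$. Let $(y^{n,a},z^{n,a})$ solve the BSDE
\[y_s=\phi(X_T)+\int_s^T\big[f(\tau,X_\tau,y_\tau,z_\tau,a_\tau)+g(\tau,X_\tau,y_\tau,z_\tau)\cdot\dot W^n_\tau\big]d\tau-\int_s^Tz_\tau\cdot dX_\tau .\]
Then $Y^{n,t,x}_t:=\sup_{(a_s)}y^{n,a}_t$ is the initial value of the corresponding Markovian 2BSDE. As a function of $(t,x)$, it is a bounded continuous viscosity solution of \eqref{SPDE} with $W^n$ in place of $W$ \cite{Pe,STZ}.

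For \eqref{Ito}, fix $a\in\Ac$, times $t\le s$ and a bounded Lipschitz function $\psi$, and put $X_\tau=x+a^{1/2}(B_\tau-B_t)$. Under \eqref{parab}, the BDSDE
\begin{equation}\label{BDSDE}
y_\tau=\psi(X_s)+\int_\tau^sf(\theta,X_\theta,y_\theta,z_\theta,a)\,d\theta+\int_\tau^sg(\theta,X_\theta,y_\theta,z_\theta)\cdot d\W_\theta-\int_\tau^sz_\theta\cdot dX_\theta
\end{equation}
has a unique solution \cite{PP}. We put $\mathcal Y^a_{t,s}[\psi](x):=y_t$.

\begin{Lemma}\label{ident}
Under Assumption \ref{Arep} and \eqref{parab}, the stochastic viscosity solution of \eqref{Ito} with $\Ac=\{a\}$ and terminal value $\psi$ at time $s$ is a version of $(t,x)\mapsto\mathcal Y^a_{t,s}[\psi](x)$.
\end{Lemma}
The proof is in the Appendix. We always use this version. It is defined for all $\psi$ on one event of probability one, and it depends on $W$ only through the increments on $[t,s]$. We may therefore substitute an $\mathcal F^W_{s,T}$-measurable $\psi$, which amounts to solving \eqref{BDSDE} conditionally on $\mathcal F^W_{s,T}$.

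Let $(\Ac_n)$ be an increasing sequence of finite sets whose union is dense in $\Ac$, and let $t_i=i2^{-n}T$. Following Nisio \cite{Ni}, define $V^n(T,\cdot)=\phi$ and
\[V^n(t,x):=\max_{a\in\Ac_n}\mathcal Y^a_{t,t_{i+1}}\big[V^n(t_{i+1},\cdot)\big](x),\qquad t\in[t_i,t_{i+1}).\]
Thus the volatility is chosen at each date in view of the current state and of the future of $W$.

\begin{Theorem}\label{rep}
Let Assumption \ref{Arep} hold.
\begin{itemize}
\item[\rm(i)] Equation \eqref{SPDE} has a unique stochastic viscosity solution $u$. Almost surely, $u$ is Lipschitz in $x$ and, locally uniformly on $[0,T]\times\R^d$,
\[u(t,x)=\lim_{n\to\infty}Y^{n,t,x}_t=\lim_{n\to\infty}\sup_{(a_s)}y^{n,a}_t .\]
\item[\rm(ii)] Under \eqref{parab}, equation \eqref{Ito} has a unique stochastic viscosity solution $u$. Almost surely, $u$ is Lipschitz in $x$ and, locally uniformly on $[0,T]\times\R^d$,
\[u(t,x)=\sup_nV^n(t,x)=\lim_{n\to\infty}V^n(t,x).\]
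\end{itemize}
\end{Theorem}
\begin{proof}
We reverse time. Existence, uniqueness and Lipschitz continuity follow from Lemma \ref{BMadm} and Theorem \ref{main}. By uniqueness and Theorem \ref{main}(iii), $u(t,x)$ is a continuous function of the restriction of the admissible path $\bW$ to $[0,t]$. This gives the measurability. The formula in (i) is Theorem \ref{main}(iii).

For (ii) we argue as for monotone schemes \cite{BS}. Let $(E_a)$ denote \eqref{E} with $F=F^a$. Since $u$ is a supersolution of every $(E_a)$, Theorem \ref{comp} and induction give $V^n\le u$.

For $a\in\Ac_n$, let $V^{n,a}(0,\cdot)=\phi$, and on each $(t_i,t_{i+1}]$ let $V^{n,a}$ be the solution of $(E_a)$ issued from $V^n(t_i,\cdot)$. Then $V^n=\max_aV^{n,a}$. The function $V^{n,a}$ only jumps upwards. So it is lower semicontinuous and, by Remark \ref{rem}(iii), a supersolution of $(E_a)$. It lies between $u$ and the solution of $(E_a)$ issued from $\phi$. By Lemma \ref{stab}, its lower relaxed limit $\underline V^a$ is a supersolution of $(E_a)$, and $\underline V^a(0,\cdot)=\phi$.

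For $a,a'\in\Ac_n$ and $t\in(t_i,t_{i+1}]$, Lemma \ref{sup}(ii) gives
\[V^{n,a}(t,x)\ge\inf_{B(x,\eta)}V^{n,a'}(t_i,\cdot)-C_\eta\rho([t_i,t]).\]
Hence $\underline V=\underline V^a$ does not depend on $a$. It is therefore a supersolution of $(E_a)$ for a dense set of $a$, and so of the equation with $F=\sup_aF^a$. By Theorem \ref{main}(ii), $\underline V\ge u$ on $[0,T)\times\R^d$.

Finally, after any time $s$, $V^{n,a}$ dominates the solution of $(E_a)$ issued from $V^{n,a}(s,\cdot)$. So Lemma \ref{sup}(ii) extends the inequality $\underline V\ge u$ to $t=T$. Together with $V^n\le u$, this proves (ii).
\end{proof}

\appendix
\section{Technical results}
\subsection{Proof of Lemma \ref{BMadm}}
The Brownian rough path is $\gamma$-H\"older for every $\gamma<1/2$, and $\|\bW\|_{[0,1]}$ has moments of all orders \cite[Chapter 13]{FV}. The first fact gives \eqref{W1}.

For \eqref{W2} it suffices to consider $\delta=2^{-n}$, up to a change of constants. Cut the time axis into cells $J_i$ of length $\delta^2/4$. By superadditivity,
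\[N_\delta(J_i)\le\nu_i:=1+\big(2\|\bW\|_{J_i}/\delta\big)^{\mathfrak q}.\]
The $\nu_i$ are independent. By scaling, they have a common law which does not depend on $n$ and has all moments. Let $\bar\nu$ be its mean.

Group the cells into blocks of $K=\lceil\delta^{-1/8}\rceil$ consecutive cells. By Rosenthal's inequality, the sum of the $\nu_i$ over a block exceeds $2K\bar\nu$ with probability $O(K^{-j})$, for every $j$. At most $C\delta^{-2}$ blocks meet $[0,T]$. By the Borel--Cantelli lemma, almost surely no such block is exceptional when $n$ is large. An interval $I$ meets at most $4|I|/(K\delta^2)+2$ blocks. Hence $N_\delta(I)\le8\bar\nu|I|\delta^{-2}+4K\bar\nu$, which gives \eqref{W2}.\qed

\subsection{Proof of Lemma \ref{sums}}
We remove the noise locally by a nonlinear sup-convolution, and then apply the classical theorem of sums. Measure $x$ from $x_0$ and $y$ from $y_0$, and put $r_0=u(t_0,0)$ and $r_0'=v(t_0,0)$. Unless arguments are shown, $w_r$, $w_c$, $p$, $q$ and $\Qc$ are evaluated at the contact point. Taking $y=0$ and then $x=0$ in the hypothesis, we find near the origin
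\begin{equation}\label{touch}
u(t_0,x)\le r_0+p\cdot x+C|x|^2,\qquad v(t_0,y)\ge r_0'+q\cdot y-C|y|^2 .
\end{equation}

\emph{Step 1: the convolutions.} Let $N$ be large, depending on $w$ and $\nu$. Let $U(t,x;\xi,\alpha)$ and $V(t,y;\eta,\beta)$ solve \eqref{C}, with values at time $t_0$
\[U=r_0+\alpha+p\cdot x+\tfrac N2|x-\xi|^2,\qquad V=r_0'+\beta+q\cdot y-\tfrac N2|y-\eta|^2 .\]
Fix a small $\varrho\le1/N$, and then a small $\gamma>0$. Define
\begin{align*}
\tilde u(t,\xi)&:=\min\{\alpha\ge-\gamma:\ u(t,\cdot)\le U(t,\cdot;\xi,\alpha)\text{ on }\bar B_\varrho\},\\
\tilde v(t,\eta)&:=\max\{\beta\le\gamma:\ v(t,\cdot)\ge V(t,\cdot;\eta,\beta)\text{ on }\bar B_\varrho\}.
\end{align*}
Near $(t_0,0)$, $\tilde u$ is upper and $\tilde v$ is lower semicontinuous, and both vanish at $(t_0,0)$ by \eqref{touch}. Where $\tilde u>-\gamma$, the functions $u$ and $U$ touch at some point. By \eqref{touch} and semicontinuity, this point is interior to $B_\varrho$, and it tends to $0$ as $(t,\xi,\tilde u)\to(t_0,0,0)$. The same holds for $\tilde v$.

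If $\tilde u(\cdot,\xi)$ is touched from above by a $C^1$ function $\alpha(\cdot)$, then $\alpha'\le C$ at the point of contact. Indeed, either $\tilde u=-\gamma$ there and $\alpha'=0$, or $U(t,x;\xi,\alpha(t))$ is a test function touching $u$. The symmetric bound holds for $\tilde v$.

\emph{Step 2: an inequality without noise.} For parameters $\xi,\eta,\alpha,\beta,c$, put
\[Z(t,x,y):=w\big(t,x,y,V(t,y;\eta,\beta),c\big)-U(t,x;\xi,\alpha).\]
Since $N$ is large and $\varrho\le1/N$, $Z$ is uniformly concave on $\bar B_\varrho\times\bar B_\varrho$ for $t$ near $t_0$. Its maximum $\bar Z(t)$ is attained at an interior point.

For a smooth path, \eqref{C} and \eqref{D} give
\[\partial_tZ=\Big\{g(t,x,w,w_x)-g(t,x,U,U_x)+w_r\big[g(t,y,V,V_y)-g(t,y,V,-w_y/w_r)\big]\Big\}\cdot\dot W .\]
Here $Z_x=w_x-U_x$ and $Z_y=w_y+w_rV_y$. Hence $|\bar Z'|\le C|\dot W||\bar Z|$, and $\bar Z$ keeps its sign. By approximation, $\bar Z(t_0)<0$ implies $\bar Z(t)\le0$ for a rough path. Applying this with a slightly smaller $\alpha$, we even get $\bar Z(t)<0$.

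Let $\Xi(\xi,\eta,\beta,c)$ be the value of $\bar Z(t_0)$ when $\alpha=0$. It is smooth and increasing in $\beta$. We claim that, near $(t_0,0,0)$,
\begin{equation}\label{Xi}
\tilde u(t,\xi)\le\Xi\big(\xi,\eta,\tilde v(t,\eta),c(t)\big).
\end{equation}
If $\tilde u=-\gamma$ or $\tilde v=\gamma$, this follows from semicontinuity. Otherwise take $\alpha=\tilde u(t,\xi)$, $\beta=\tilde v(t,\eta)$ and $c=c(t)$. By the hypothesis of the lemma, $Z(t,\cdot,\cdot)\ge0$ at the pair of touching points. So $\bar Z(t_0)\ge0$, which is \eqref{Xi}.

For $\alpha=\beta=0$ and $c=c(t_0)$, the function $Z(t_0,\cdot,\cdot)$ equals
\[\tfrac12\Qc(x,y)-\tfrac N2|x-\xi|^2-\tfrac N2w_r|y-\eta|^2\]
up to terms of third order in $(x,y,\xi,\eta)$. Hence, at the point $(0,0,0,c(t_0))$,
\[\Xi=0,\qquad D_{\xi,\eta}\Xi=0,\qquad\Xi_\beta=w_r,\qquad\Xi_c=w_c,\qquad D^2_{\xi,\eta}\Xi=\Qc+O(1/N).\]
By Taylor's formula and \eqref{Xi}, for a large constant $K$ the function
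\[\tilde u(t,\xi)-b(\tilde v(t,\eta))-\tfrac12\Qc(\xi,\eta)-\nu(|\xi|^2+|\eta|^2)-h(t)\]
has a local maximum at $(t_0,0,0)$. Here $b(\beta)=w_r\beta+K\beta^2$, and $h\in C^1$ satisfies $h'(t_0)=w_cc'(t_0)$. Near $(t_0,0)$, $\tilde v$ takes values in an interval on which $b'>0$.

\emph{Step 3: the classical theorem of sums.} We apply \cite[Theorem 8.3]{CIL} to $\tilde u$ and $b(\tilde v)$. Its condition on the time derivatives was checked in Step 1. The term $b''$ does not affect limiting jets with zero gradient. We obtain
\[(a_1,0,X)\in\bar{\mathcal P}^{2,+}\tilde u(t_0,0),\qquad(a_2,0,Y)\in\bar{\mathcal P}^{2,-}\tilde v(t_0,0),\qquad a_1-w_ra_2=w_cc'(t_0),\]
and \eqref{XY} holds with $3\nu$ in place of $\nu$. The theorem bounds $\|X\|$ and $\|Y\|$ in terms of $\Qc$, $w_r$ and $\nu$ only. We may therefore assume that $N$ was chosen larger than this bound.

\emph{Step 4: back to the equation.} We show that $a_1\le F(t_0,x_0,r_0,p,X+\nu I_d)$. By the definition of limiting jets, there are points $(t_n,\xi_n)\to(t_0,0)$, functions $c_n\in C^1$ and quadratic polynomials $\chi_n$ such that
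\[\tilde u(t,\xi)\le c_n(t)+\chi_n(\xi)\quad\text{near }(t_n,\xi_n),\text{ with equality there}.\]
Moreover $c_n(t_n)\to0$, $c_n'(t_n)\to a_1$, and $\chi_n\to\frac12(X+\nu I_d)\xi\cdot\xi$. Put
\[\Phi_n(t,x,c):=\min_\xi U\big(t,x;\xi,c+\chi_n(\xi)\big),\]
where the minimum is over a fixed small ball.

Since $X>-NI_d$, the minimized function is uniformly convex for $(t,x,c)$ near $(t_0,0,0)$, and its minimizer is interior. So $\Phi_n$ is smooth. As an envelope of solutions of \eqref{C}, it solves \eqref{C}; this is clear for smooth paths and passes to the limit. Thus $\Phi_n$ is a test family.

Let $x_n\to0$ be a touching point for $\tilde u(t_n,\xi_n)$. For $(t,\xi)$ near $(t_n,\xi_n)$ we have
\[u(t,x)\le U\big(t,x;\xi,c_n(t)+\chi_n(\xi)\big),\]
with equality at $(t_n,x_n,\xi_n)$. Hence $\xi_n$ is the minimizer at $(t_n,x_n,c_n(t_n))$, and $\Phi_n(t,x,c_n(t))$ touches $u$ from above at $(t_n,x_n)$. At these points, as $n\to\infty$,
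\[\partial_c\Phi_n\to1,\qquad\Phi_n\to r_0,\qquad D\Phi_n\to p,\qquad D^2\Phi_n\to X'\le X+\nu I_d .\]
The last inequality follows by taking $\xi=x$ in the limiting minimum. Definition \ref{visc} and ellipticity give the inequality for $a_1$.

Symmetrically, $a_2\ge F(t_0,y_0,r_0',q,Y-\nu I_d)$. Replacing $X$ by $X+\nu I_d$ and $Y$ by $Y-\nu I_d$, and renaming $\nu$, proves the lemma.\qed

\subsection{Proof of Lemma \ref{ident}}
Reverse time, so that $\psi$ is an initial value, and let $v$ be the field defined by \eqref{BDSDE}. Put $\varpi=\langle x\rangle^{-d-1}$. By \cite{BM}, $v$ is the variational solution of
\[dv=\big(\tfrac12\Tr[aD^2v]+f[v]\big)dt+g[v]\cdot dW,\qquad v(0,\cdot)=\psi .\]
It is adapted, and it has a version with paths in $C([0,T];L^2_\varpi)\cap L^2(0,T;H^1_\varpi)$. Its essential upper envelope is
\[v^*(t,x):=\inf_{\eta>0}\ \sup_{|t'-t|<\eta}\ \operatorname*{ess\,sup}_{B(x,\eta)}v(t',\cdot),\]
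and the lower envelope $v_*$ is defined similarly.

\emph{Step 1: comparison with adapted test functions.} Let $O$ be a ball or $\R^d$. Let $\Psi$ be a test function on $O$, with bounded derivatives, issued at a stopping time $\tau_0$ from data known at that time. By the theory of stochastic characteristics \cite[Section 6.1]{Ku}, $\Psi$ is an adapted smooth semimartingale which satisfies $d\Psi=\dot\Psi\,dt+g[\Psi]\circ dW$. In It\^o form,
\[d\Psi=\big(\tfrac12\Tr[aD^2\Psi]+f[\Psi]+\dot\Psi-F^a[\Psi]\big)dt+g[\Psi]\cdot dW .\]
Put $\zeta=(v-\Psi)^+$. Let $\tau$ be the first time at which the lifetime given by Lemma \ref{char} ends, or $\inf_O(\dot\Psi-F^a[\Psi])<0$, or, if $O$ is a ball, $\zeta$ fails to vanish in a fixed layer along $\partial O$.

By \eqref{parab}, on $\{\zeta>0\}$,
\[|g[v]-g[\Psi]|^2\le aD\zeta\cdot D\zeta-\tfrac\lambda2|D\zeta|^2+C\zeta^2 .\]
It\^o's formula for the squared norm of the positive part \cite{Kr} then gives, on $[\tau_0,\tau]$,
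\[d\|\zeta\|^2_{L^2_\varpi(O)}\le C\|\zeta\|^2_{L^2_\varpi(O)}\,dt+dM,\]
where $M$ is a local martingale. Hence, almost surely, $\zeta(\tau_0)=0$ implies $\zeta=0$ on $[\tau_0,\tau]$. The symmetric statement holds from below.

\emph{Step 2: bounds.} Take $O=\R^d$, initial data $K(1-e^{-|x-x_0|^2})+c$, and $c(\cdot)$ solving $c'=C_K(1+|c|)$. For large $C_K$ we have $\dot\Psi\ge F^a[\Psi]$.

Take first $K=0$, and restart each time $\rho$ reaches a fixed small value. This shows that $v$ is almost surely bounded above, and likewise below. Taking $K$ large and $x_0$ rational shows that $v^*(0,\cdot)\le\psi$. Likewise $v_*(0,\cdot)\ge\psi$.

\emph{Step 3: conclusion.} Outside one null set, Step 1 holds for all rational initial times, balls, layers and lifetime thresholds, and for all initial data and functions $c(\cdot)$ which are polynomials with rational coefficients. Fix a path outside this null set.

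Suppose that $v^*$ is not a subsolution of $(E_a)$. Then some test function touches $v^*$ strictly from above at a point where $\dot\Psi>F^a[\Psi]$. This inequality persists on a small rational cylinder around the point. Lower $c$ slightly. Then approximate $c$, and the value of the test family at the initial time of the cylinder, by rational polynomials.

By Lemma \ref{char}, if the cylinder is short enough, we obtain a test function of the countable family with three properties. It satisfies $\dot\Psi>F^a[\Psi]$ on the cylinder. It exceeds $v^*$ near the parabolic boundary. It is smaller than $v^*$ at an interior point. This contradicts Step 1.

So $v^*$ is a subsolution of $(E_a)$, and likewise $v_*$ is a supersolution. Let $u$ be the solution of $(E_a)$ issued from $\psi$. Theorem \ref{main}(ii) gives $v^*\le u\le v_*$, so $v=u$ almost everywhere. The BDSDE field is continuous in probability in $(t,x)$ \cite{PP}, and hence $u$ is a version of it.\qed

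\begin{thebibliography}{99}
\bibitem{BM} V. Bally and A. Matoussi. Weak solutions for SPDEs and backward doubly stochastic differential equations. \emph{J. Theoret. Probab.} 14 (2001), 125--164.
\bibitem{BS} G. Barles and P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.} 4 (1991), 271--283.
\bibitem{BKMZ} R. Buckdahn, C. Keller, J. Ma and J. Zhang. Fully nonlinear stochastic and rough PDEs: classical and viscosity solutions. \emph{Probab. Uncertain. Quant. Risk} 5 (2020); arXiv:1501.06978.
\bibitem{BuM} R. Buckdahn and J. Ma. Stochastic viscosity solutions for nonlinear stochastic partial differential equations, I and II. \emph{Stochastic Process. Appl.} 93 (2001), 181--228.
\bibitem{CFO} M. Caruana, P. K. Friz and H. Oberhauser. A (rough) pathwise approach to a class of non-linear stochastic partial differential equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 27--46.
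\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{DF} J. Diehl and P. K. Friz. Backward stochastic differential equations with rough drivers. \emph{Ann. Probab.} 40 (2012), 1715--1758.
\bibitem{FGLS} P. K. Friz, P. Gassiat, P.-L. Lions and P. E. Souganidis. Eikonal equations and pathwise solutions to fully non-linear SPDEs. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 5 (2017), 256--277.
\bibitem{FSZZ} P. K. Friz, J. Song, H. Zhang and K. Zhang. Rough backward stochastic differential equations. arXiv:2609.06606 (2026).
\bibitem{FV} P. K. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990), 26--78.
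\bibitem{Kr} N. V. Krylov. Maximum principle for SPDEs and its applications. In \emph{Stochastic Differential Equations: Theory and Applications}, World Scientific, 2007, 311--338.
\bibitem{Ku} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.
\bibitem{LS1} P.-L. Lions and P. E. Souganidis. Fully nonlinear stochastic partial differential equations. \emph{C. R. Acad. Sci. Paris S\'er. I} 326 (1998), 1085--1092.
\bibitem{LS2} P.-L. Lions and P. E. Souganidis. Fully nonlinear stochastic PDE with semilinear stochastic dependence. \emph{C. R. Acad. Sci. Paris S\'er. I} 331 (2000), 617--624.
\bibitem{MPS} A. Matoussi, D. Possama\"i and W. Sabbagh. Probabilistic interpretation for solutions of fully nonlinear stochastic PDEs. \emph{Probab. Theory Related Fields} 174 (2019), 177--233; arXiv:1412.5548.
\bibitem{Ni} M. Nisio. On a non-linear semi-group attached to stochastic optimal control. \emph{Publ. Res. Inst. Math. Sci.} 12 (1976), 513--537.
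\bibitem{PP} \'E. Pardoux and S. Peng. Backward doubly stochastic differential equations and systems of quasilinear SPDEs. \emph{Probab. Theory Related Fields} 98 (1994), 209--227.
\bibitem{Pe} S. Peng. A generalized dynamic programming principle and Hamilton--Jacobi--Bellman equation. \emph{Stochastics Stochastics Rep.} 38 (1992), 119--134.
\bibitem{Se} B. Seeger. Perron's method for pathwise viscosity solutions. \emph{Comm. Partial Differential Equations} 43 (2018), 998--1018.
\bibitem{STZ} H. M. Soner, N. Touzi and J. Zhang. Wellposedness of second order backward SDEs. \emph{Probab. Theory Related Fields} 153 (2012), 149--190.
\bibitem{So} P. E. Souganidis. Pathwise solutions for fully nonlinear first- and second-order partial differential equations with multiplicative rough time dependence. arXiv:1809.01748 (2018).
\bibitem{Wa} L. Wang. On the regularity theory of fully nonlinear parabolic equations, I. \emph{Comm. Pure Appl. Math.} 45 (1992), 27--76.
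\end{thebibliography}
\end{document}
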